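\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Geometric Rank and Determinants of Multilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify tensors of geometric rank 2 with any number of factors. They are determinants of matrices of multilinear forms in which every factor is confined to one row or one column. We deduce the irreducible components of the variety of such tensors in large dimensions. We also deduce that an $n$-part tensor of geometric rank 2 has partition rank at most $n$, where the general comparison theorem gives $2^n-2$. For tripartite tensors we complete the classification in geometric rank 4, by showing that every primitive tensor is a space of matrices of bounded rank 4.
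\end{abstract}

\noindent\textbf{Key words:} geometric rank, partition rank, determinantal variety, multiplicity-free variety, tensor.

\noindent 2020 Mathematics Subject Classification: 15A69, 14M12, 68Q17.

\section{Introduction}

\subsection{Geometric Rank}
We work over $\BC$. Let $n\geq2$, $A^{(i)}:=\BC^{m_i}$ and $V_i:=A^{(i)*}$. We view $T\in A^{(1)}\ot\cdots\ot A^{(n)}$ as a multilinear form on $V_1\times\cdots\times V_n$. Kopparty, Moshkovitz and Zuiddam \cite{KMZ} defined its \textbf{geometric rank}
$$\GR(T):=\codim\{(x_1,\dots,x_{n-1})\mid T(x_1,\dots,x_{n-1},\cdot)=0\},$$
and used it to determine the border subrank of matrix multiplication. They showed that it is subadditive and independent of the order of the factors. They also showed that the set $\mathcal{GR}_r$ of tensors with $\GR\leq r$ is Zariski closed.

The basic geometric problem is to describe $\mathcal{GR}_r$. For $n=3$, Geng and Landsberg \cite{GL} solved it for $r\leq2$. Geng \cite{G} solved it for $r=3$ and obtained bounds on multilinear ranks for $r=4$. For arbitrary $n$ the known case is $r=1$: a tensor has geometric rank 1 exactly when it is a product of two nonconstant forms \cite{G}.

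\subsection{Partition Rank and the Determinant}
The \textbf{partition rank} $\PR(T)$ is the least number of products of two nonconstant multilinear forms, in complementary sets of factors, that sum to $T$. For $n=3$ it is the \textbf{slice rank} $\SR(T)$. Cohen and Moshkovitz \cite{CM} proved
\begin{equation}\label{cm}
\GR(T)\leq\PR(T)\leq(2^{n-1}-1)\GR(T).
\end{equation}
Chen and Ye \cite{CY} recently proved a linear comparison between partition rank and analytic rank over all finite fields.

The dependence on $n$ in (\ref{cm}) cannot be removed. The determinant $\det_n$, as an $n$-linear form in its rows, has geometric rank 2, while its partition rank tends to infinity with $n$ \cite{LM}; see also \cite{CZ}. So the gap between the two ranks is already unbounded on $\mathcal{GR}_2$. We show that on $\mathcal{GR}_2$ determinants account for all of it.

\subsection{Spaces of Matrices of Bounded Rank}
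A tensor $T\in A\ot B\ot C$ gives three linear spaces of matrices $T(A^*)$, $T(B^*)$ and $T(C^*)$. Such a space has \textbf{bounded rank $r$} if all its elements have rank at most $r$. For an irreducible closed $X\subset A^*$, let $\rk(X)$ be the rank of $T(x)$ for general $x\in X$. By \cite[Theorem 3.1]{KMZ},
\begin{equation}\label{alt}
\GR(T)=\min_X\,(\codim X+\rk(X)),
\end{equation}
and likewise for $B^*$ and $C^*$. In particular, bounded rank $r$ implies $\GR(T)\leq r$.

Following \cite{G}, a tensor of geometric rank $r$ is \textbf{primitive} if it is not the sum of a tensor of geometric rank $r-1$ and one of geometric rank 1. For $r\leq3$, the only primitive tensor that does not come from a space of bounded rank $r$ is the $2\times2$ matrix multiplication tensor $M_{\langle2\rangle}$ \cite{GL,G}. Spaces of bounded rank 4 were classified by Huang and Landsberg \cite{HL}. What remains for $r=4$ is to find the analogues of $M_{\langle2\rangle}$.

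Dole\v z\'alek, Pielasa and Wu \cite{DPW} studied tensors whose geometric rank is attained on a nonlinear locus. They observed that the structure tensor of the octonions is such an example, with $r=5$.

\subsection{Main Results}
For a nonempty $S\subset[n]$, let $A_S:=\bigotimes_{i\in S}A^{(i)}$ be the space of multilinear forms in the variables $x_i$, $i\in S$. We use the convention $A_\emptyset:=0$.

\begin{defn}\label{rcdef}
Let $I_1,\dots,I_k,J_1,\dots,J_k$ be pairwise disjoint, possibly empty sets with union $[n]$. A \textbf{row-column determinant} of size $k$ is a tensor
$$T=\det(T_{ab})_{1\leq a,b\leq k},\qquad T_{ab}\in A_{I_a\cup J_b}.$$
\end{defn}

Each $x_i$ occurs in only one row or only one column, so $T$ is multilinear. By our convention, no entry is a nonzero constant. Size 2 gives the tensors of partition rank at most 2. The choice $I_a=\{a\}$, $J_b=\emptyset$ gives the restrictions of $\det_n$. Another example is the $2k$-part tensor $\det(f_{ab}(x_a,y_b))$, where the $f_{ab}$ are arbitrary bilinear forms.

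For $n$-part tensors we prove the following.
\begin{itemize}
\item \textbf{Theorem \ref{gr2thm}.} A nonzero tensor $T$ has $\GR(T)\leq2$ if and only if it is a row-column determinant of some size $2\leq k\leq n$. This happens exactly when the hypersurface $\{T=0\}$ is not factorial.
\item \textbf{Corollary \ref{prcor}.} If $\GR(T)\leq2$, then $\PR(T)\leq n$. The bound is attained for every prime $n$.
\item \textbf{Theorem \ref{compthm}.} If all $m_i\geq3n$, the irreducible components of $\mathcal{GR}_2$ are indexed by the set partitions of $[n]$ whose blocks are divided into two unordered classes, at least one class having two or more blocks.
\end{itemize}
For tripartite tensors we prove that $M_{\langle2\rangle}$ has no analogue in geometric rank 4.
\begin{itemize}
\item \textbf{Theorem \ref{gr4thm}.} If $T\in A\ot B\ot C$ is primitive of geometric rank 4, then $T(A^*)$, $T(B^*)$ or $T(C^*)$ has bounded rank 4.
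\end{itemize}
Corollary \ref{gr4cor} gives the resulting description of $\mathcal{GR}_4$. We do not settle whether the constant in (\ref{cm}) can be made polynomial in $n$ when $\GR(T)\geq3$.

\subsection{Overview}
In \S\ref{sec:codim2} we study systems of multilinear forms whose zero locus has codimension 2. The main point is a dichotomy. Either two factors can be merged without raising the codimension, or the components of codimension 2 are multiplicity-free. In the second case a theorem of Brion \cite{Br} and the Hilbert--Burch theorem produce the matrix. In \S\ref{sec:gr2} we deduce the classification and find the components.

A related criterion for determinantal representations is due to Al Ahmadieh and Vinzant \cite{AV}. It concerns multiaffine polynomials all of whose Rayleigh differences factor. The locus $\PR\leq2$ was shown to be closed by Baily and Danelon \cite{BD}.

Section \ref{sec:gr4} is independent of the others. There we reduce to the case that (\ref{alt}) is attained on a quadric in each factor, and exclude that case by a parity argument. The first and second order identities used there are of the kind found in Atkinson's normal form \cite{At} and in the tangent space argument of \cite{CM2}.

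\section{Multilinear Varieties of Codimension 2}\label{sec:codim2}
Let $V:=V_1\times\cdots\times V_d$, and give $R:=\BC[V]$ its $\mathbb{Z}^d$-gr\-ad\-ing. For a linear space $\cF\subset A_{[d]}$ of multilinear forms, let $Z(\cF)\subset V$ be its zero locus. Let $\BP Z(\cF)$ be the corresponding subset of $\BP V_1\times\cdots\times\BP V_d$. We write $h_i$ for the hyperplane class of $\BP V_i$.

Every factor of a nonzero multilinear form is multilinear in a subset of the variables. So for $\cF\neq0$, the locus $Z(\cF)$ has codimension 1 exactly when $\cF$ has a common factor in some $A_S$.

\subsection{Multiplicity-free Varieties}
An irreducible subvariety of $\BP V_1\times\cdots\times\BP V_d$ is \textbf{multiplicity-free} if its class is a sum of distinct monomials in the $h_i$. We use the following theorem of Brion \cite{Br}. The multigraded form stated here can be found in \cite{CDG,CCC}; the degree bound expresses that the ideal is a Cartwright--Sturmfels ideal.

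\begin{thm}[Brion]\label{brion}
Let $\fp\subset R$ be the multihomogeneous prime ideal of a multiplicity-free variety. Then $R/\fp$ is Cohen--Macaulay, and $\fp$ is generated by elements of multidegree at most $(1,\dots,1)$.
\end{thm}

\subsection{Merging Two Factors}
To \textbf{merge} the factors $i$ and $j$ is to regard $\cF$ as a space of multilinear forms in $d-1$ variables, one of which ranges over the whole space $V_i\ot V_j$. The substitution of $x_i\ot x_j$ for this variable recovers the original forms.

\begin{lem}\label{mergelem}
Assume that $\codim Z(\cF)=2$ and that all $m_i\geq3$. Suppose that for general 2-dimensional subspaces $L_1\subset V_1$, $L_2\subset V_2$ and general $x_3,\dots,x_d$, the surface
$$\BP L_1\times\BP L_2\times\{[x_3]\}\times\cdots\times\{[x_d]\}$$
contains at least two points of $\BP Z(\cF)$. Then the zero locus still has codimension 2 after the factors 1 and 2 are merged.
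\end{lem}

\begin{proof}
Fix general $x_3,\dots,x_d$. Let $\mathcal{B}$ be the space of bilinear forms on $V_1\times V_2$ obtained from $\cF$ by substituting these values. We claim that $\dim\mathcal{B}=2$.

For subspaces $L\subset V_1$ and $L'\subset V_2$, let $K(L,L')\subset\mathcal{B}$ be the space of forms vanishing on $L\times L'$. Take general $L_1,L_2$. The base locus of $\mathcal{B}$ on $\BP L_1\times\BP L_2$ is finite by Kleiman's transversality theorem, and has at least two points by assumption. Two points impose independent conditions on the 4-dimensional space of bilinear forms on $L_1\times L_2$. Hence
$$\codim_{\mathcal{B}}K(L_1,L_2)\leq2.$$

For general $x\in L_1$, the line $\{[x]\}\times\BP L_2$ misses the base locus. So $\mathcal{B}$ restricts onto the space of linear forms on that line, and $K(\langle x\rangle,L_2)$ has codimension 2. It contains $K(L_1,L_2)$, so the two spaces are equal. For general $x,x'\in V_1$ and general $L_2$ we obtain
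$$K(\langle x\rangle,L_2)=K(\langle x,x'\rangle,L_2)=K(\langle x'\rangle,L_2).$$

Thus the rational map $(L_1,L_2)\mapsto K(L_1,L_2)$ does not depend on $L_1$. By symmetry it does not depend on $L_2$ either. Its constant value is a subspace of codimension 2 in $\mathcal{B}$ whose elements vanish on a dense subset of $V_1\times V_2$. That subspace is zero, which proves the claim.

After merging, the fiber of the zero locus over a general $(x_3,\dots,x_d)$ is therefore a linear subspace of codimension 2 in $V_1\ot V_2$. So the merged zero locus has codimension at most 2. It cannot have codimension 1, because a common factor of the merged forms would give a common factor of $\cF$.
\end{proof}

\begin{cor}\label{dichotomy}
Assume that $\codim Z(\cF)=2$ and that all $m_i\geq3$. Then either some two factors can be merged so that the codimension remains 2, or every component of $\BP Z(\cF)$ of codimension 2 is multiplicity-free.
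\end{cor}

\begin{proof}
Write the class of such a component as $\sum_i\alpha_ih_i^2+\sum_{i<j}\beta_{ij}h_ih_j$. By Kleiman's theorem, $\alpha_i$ is the number of its points on a general plane in $\BP V_i$, with the other variables fixed at general values. On this plane $\BP Z(\cF)$ is finite and is cut out by linear forms. So $\alpha_i\leq1$.

In the same way, $\beta_{ij}$ is the number of its points on a general product of two lines. If $\beta_{ij}\geq2$, Lemma \ref{mergelem} applies to the factors $i$ and $j$.
\end{proof}

\subsection{The Hilbert--Burch Matrix}

\begin{prop}\label{hbprop}
Suppose $\codim Z(\cF)=2$. Then there are an integer $k\geq2$, pairwise disjoint, possibly empty subsets $I_2,\dots,I_k,J_1,\dots,J_k$ of $[d]$, and a matrix
$$\Phi=(T_{ab})_{2\leq a\leq k,\ 1\leq b\leq k},\qquad T_{ab}\in A_{I_a\cup J_b},$$
such that $\cF$ lies in the ideal generated by the maximal minors of $\Phi$.
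\end{prop}

\begin{proof}
We use induction on $d$. We may assume that all $m_i\geq3$. Indeed, we can pull $\cF$ back along the projections $V_i\oplus\BC^2\to V_i$, and restrict the resulting matrix to $V$ at the end.

Suppose two factors $i,j$ can be merged so that the codimension remains 2. Take the matrix given by induction and substitute $x_i\ot x_j$ for the merged variable. The result has the required form, with $i$ and $j$ assigned to the same set or both left unassigned.

Otherwise let $X$ be a component of $Z(\cF)$ of codimension 2, and let $\fp$ be its ideal. The variety $X$ is invariant under scaling each $x_i$. It is not contained in $\{x_i=0\}$, because $m_i\geq3$. By Corollary \ref{dichotomy} and Theorem \ref{brion}, the ring $R/\fp$ is Cohen--Macaulay. So the minimal multigraded free resolution of $\fp$ has the form
$$0\to\bigoplus_{a=2}^kR(-q_a)\xrightarrow{\ \Phi\ }\bigoplus_{b=1}^kR(-p_b)\to\fp\to0,$$
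where $k\geq2$ and, again by Theorem \ref{brion}, all $p_b\in\{0,1\}^d$.

By the Hilbert--Burch theorem \cite[Theorem 20.15]{E}, the generators $g_1,\dots,g_k$ of $\fp$ are the maximal minors of $\Phi$, up to nonzero scalars. Comparing degrees gives
\begin{equation}\label{degsum}
\sum_{a=2}^kq_a=\sum_{b=1}^kp_b.
\end{equation}
The $(a,b)$ entry of $\Phi$ has multidegree $q_a-p_b$. By minimality it vanishes when this degree is zero. Each $g_b$ is irreducible, being a minimal generator of a prime ideal.

It remains to determine the degrees. Fix $i\in[d]$.

\emph{Case 1: at least two of the $g_b$ do not involve $x_i$.} These two are coprime, so $\fp$ is a minimal prime over them. Hence $\fp$ is extended from the polynomial ring in the other variables, and so is its minimal resolution. Thus $p_b(i)=q_a(i)=0$ for all $a,b$. We leave $i$ unassigned.

\emph{Case 2: at most one of the $g_b$ does not involve $x_i$.} A nonzero relation involves at least two generators, so $q_a(i)\geq1$ for every $a$. By (\ref{degsum}),
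$$\sum_{a=2}^k\big(q_a(i)-1\big)+\sum_{b=1}^k\big(1-p_b(i)\big)=1.$$
All the summands are nonnegative integers, so exactly one equals 1 and the others vanish. We put $i$ into the corresponding set $I_a$ or $J_b$.

In both cases $q_a(i)-p_b(i)$ equals 1 if $i\in I_a\cup J_b$, and equals 0 otherwise. So $T_{ab}\in A_{I_a\cup J_b}$. Finally, $\cF\subset\fp$.
\end{proof}

\section{Geometric Rank 2 of n-part Tensors}\label{sec:gr2}

\subsection{Classification}

\begin{thm}\label{gr2thm}
For a nonzero $T\in A^{(1)}\ot\cdots\ot A^{(n)}$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\GR(T)\leq2$;
\item $T$ is a row-column determinant of some size $2\leq k\leq n$;
\item $\BC[V_1\times\cdots\times V_n]/(T)$ is not a unique factorization domain.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d:=n-1$ and $P:=\BC[V\times V_n]$. Write $T=\sum_jz_jF_j$, where the $z_j$ are coordinates on $V_n$. Let $\cF\subset A_{[d]}$ be the span of the $F_j$, so that $\GR(T)=\codim Z(\cF)$.

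(1)$\Rightarrow$(2). If $\GR(T)=1$, then $\cF$ has a common factor $f$. So $T=fg=\det\mathrm{diag}(f,g)$.

If $\GR(T)=2$, take $\Phi$ from Proposition \ref{hbprop}. Let $I_1\subset[n]$ consist of $n$ and the unassigned elements of $[d]$. Let $\Delta_b$ be the minor of $\Phi$ omitting column $b$. It is multilinear in the variables outside $I_1\cup J_b$. Since $T$ lies in the ideal generated by the $\Delta_b$, taking multihomogeneous components gives
$$T=\sum_{b=1}^k(-1)^{b+1}T_{1b}\Delta_b,\qquad T_{1b}\in A_{I_1\cup J_b}.$$
This is the determinant of $\Phi$ with the row $(T_{1b})$ placed on top. All nonzero entries have positive degree and $T\neq0$ has degree $n$, so $k\leq n$.

(2)$\Rightarrow$(1). After transposing and reordering we may assume $n\in I_1$. Then the rows $2,\dots,k$ do not involve $x_n$. The locus in $V$ where they are linearly dependent is contained in $Z(\cF)$. It is the degeneracy locus of a $(k-1)\times k$ matrix and it contains the origin, so its codimension is at most 2.

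(1)$\Rightarrow$(3). If $\GR(T)=1$, then $T$ is reducible. If $\GR(T)=2$, let $\fp\subset P$ be the ideal of $X\times V_n$, where $X$ is a component of $Z(\cF)$ of codimension 2. Then $\fp/(T)$ is a prime of height 1. If $P/(T)$ were factorial, we would have $\fp=(T,g)$ for some $g$. But $T=\sum z_jF_j\in\mathfrak{m}\fp$, where $\mathfrak{m}$ is the ideal of the origin. By Nakayama's lemma $\fp P_{\mathfrak{m}}$ would be principal, although it has height 2.

(3)$\Rightarrow$(1). Suppose $\GR(T)\geq3$. Over $V\setminus Z(\cF)$, the hypersurface $H=\{T=0\}$ is a vector bundle. The complement $Z(\cF)\times V_n$ of this bundle has codimension at least 2 in $H$. So $H$ is integral, it is normal by Serre's criterion, and $\mathrm{Cl}(H)=\mathrm{Cl}(V\setminus Z(\cF))=0$. Hence $P/(T)$ is factorial.
\end{proof}

\begin{cor}\label{prcor}
If $\GR(T)\leq2$, then $\PR(T)\leq n$. For prime $n$, equality holds for $T=\det_n$.
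\end{cor}

\begin{proof}
For the upper bound, expand the determinant of Theorem \ref{gr2thm} along a row.

Lower bounds for $\det_n$ are the subject of \cite{LM,CZ}, and we claim no novelty for the second statement. We include a short argument for completeness. Suppose $\det_n=\sum_{j=1}^mf_jg_j$ with $f_j\in A_{S_j}$ and $0<|S_j|<n$. The $f_j$ have no common zero on $\mathrm{GL}_n$. So they form a nowhere vanishing section of a sum of line bundles on the quotient of $\mathrm{GL}_n$ by the torus that scales the rows.

This quotient has integral cohomology ring $\mathbb{Z}[h_1,\dots,h_n]/(e_1,\dots,e_n)$, where the $e_i$ are the elementary symmetric polynomials. Hence $\prod_j\sum_{i\in S_j}h_i=0$ in this ring. For prime $n$, the assignment $h_i\mapsto t$ defines a homomorphism from it to $\mathbb{F}_n[t]/(t^n)$. The product maps to $\prod_j|S_j|\cdot t^m$, which forces $m\geq n$.
\end{proof}

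\subsection{Irreducible Components}
A \textbf{pattern} $\pi$ is a partition of $[n]$ into nonempty blocks, together with a division of the blocks into two unordered classes. One class must have at least two blocks, and the other may be empty.

Call the classes $I_1,\dots,I_p$ and $J_1,\dots,J_q$, with $p\geq q$, and put $J_b:=\emptyset$ for $q<b\leq p$. Let $\cD_\pi$ be the closure of the set of row-column determinants of size $p$ built on these sets. It is an irreducible cone.

\begin{thm}\label{compthm}
We have $\mathcal{GR}_2=\bigcup_\pi\cD_\pi$. If all $m_i\geq3n$, then the $\cD_\pi$ are distinct and are exactly the irreducible components of $\mathcal{GR}_2$.
\end{thm}

\begin{proof}
Each $\cD_\pi$ lies in the closed set $\mathcal{GR}_2$ by Theorem \ref{gr2thm}.

Conversely, let $T\neq0$ be a row-column determinant of size $k\geq2$. We may assume that the nonempty sets are $I_1,\dots,I_p$ and $J_1,\dots,J_q$, with $p\geq q$. The lower right $(k-p)\times(k-q)$ block of the matrix is zero.

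If $p\leq1$, then $T\neq0$ forces $k=2$ and $T=-T_{12}T_{21}$. Such a product lies in a $\cD_\pi$ with two blocks. If $p\geq2$, replace the lower right $(k-p)\times(k-p)$ block by $\varepsilon$ times the identity. The determinant becomes
$$\varepsilon^{k-p}\det\Big(T_{ab}-\varepsilon^{-1}\sum_{c>p}T_{ac}T_{cb}\Big)_{1\leq a,b\leq p}.$$
This lies in $\cD_\pi$ for the pattern formed by the nonempty sets, and it tends to $T$ as $\varepsilon\to0$. The first statement follows.

Now let all $m_i\geq3n$. We show in three steps that $\cD_\pi\subset\cD_{\pi'}$ implies $\pi=\pi'$.

\emph{Step 1: classes that determine the pattern.} Fix $l\in[n]$. Transpose and reorder the matrix so that $l\in I_1$. Put $u_a:=\sum_{i\in I_a}h_i$ and $v_b:=\sum_{i\in J_b}h_i$. Consider the subscheme of $\prod_{i\neq l}\BP V_i$ where the rows $2,\dots,p$ are dependent. Whenever it has codimension 2, the Thom--Porteous formula \cite[Theorem 14.4]{F} gives its class as
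$$\kappa(\pi,l)=\sum_{2\leq a\leq a'}u_au_{a'}+\sum_{a\geq2,\ b}u_av_b+\sum_{b<b'}v_bv_{b'}.$$
Because one class of $\pi$ has at least two blocks, this expression has three properties:
\begin{itemize}
\item $h_i$ occurs in it exactly when $i$ and $l$ lie in different blocks;
\item $h_i^2$ occurs in it exactly when $i$ and $l$ lie in different blocks of the same class;
\item at least one of its coefficients equals 1.
\end{itemize}
In particular, the classes $\kappa(\pi,l)$ for $l\in[n]$ determine $\pi$.

\emph{Step 2: a test tensor.} Define $T_\pi\in\cD_\pi$ by
$$T_{ab}:=\sum_{s=1}^3\ \prod_{i\in I_a\cup J_b}x_{i,a,b,s},$$
where the $x_{i,a,b,s}$ are distinct coordinates on $V_i$. This uses $3p\leq3n$ coordinates on each $V_i$.

Fix $l\in I_1$ as in Step 1. Let $X_l\subset\prod_{i\neq l}V_i$ be the zero locus of the maximal minors $\Delta_b$ of the rows $2,\dots,p$. The entries involve disjoint sets of variables, and $T_{ab}-c$ is irreducible for every $c\in\BC$. So these rows define a flat surjective map, with irreducible fibers, onto the space of $(p-1)\times p$ matrices. Hence $X_l$ is irreducible of codimension 2. The class $\kappa(\pi,l)$ is an integer multiple of $[\BP X_l]$ and has a coefficient equal to 1, so $[\BP X_l]=\kappa(\pi,l)$.

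Let $Z_l\subset\prod_{i\neq l}V_i$ be the locus where $T_\pi$ vanishes for all $x_l$. Its equations are $\mu_{b,s}\Delta_b=0$, where $\mu_{b,s}$ is the $s$-th monomial of $T_{1b}$ with the coordinate of $x_l$ removed. At a point of $Z_l\setminus X_l$, the monomials $\mu_{b,1},\mu_{b,2},\mu_{b,3}$ all vanish for some $b$. They involve disjoint variables. So $X_l$ is the only component of $Z_l$ of codimension at most 2.

\emph{Step 3: specialization.} Suppose $T_\pi\in\cD_{\pi'}$. Write $T_\pi$ as a limit, along a curve, of general determinants $T_t$ of pattern $\pi'$. By Step 2 applied to $\pi'$ and by semicontinuity, their degeneracy schemes for the index $l$ have codimension 2. They therefore have class $\kappa(\pi',l)$.

On these schemes $T_t$ vanishes for all $x_l$. So their flat limit is supported in $\BP Z_l$, and $\kappa(\pi',l)$ is a positive integer multiple of $\kappa(\pi,l)$. The multiple is 1, because $\kappa(\pi',l)$ has a coefficient equal to 1. This holds for every $l$, so $\pi=\pi'$ by Step 1.
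\end{proof}

\begin{ex}
The number of patterns is $\sum_kS(n,k)2^{k-1}-2^{n-1}$, where the $S(n,k)$ are the Stirling numbers of the second kind. This gives $7$, $39$ and $211$ for $n=3,4,5$.

For $n=3$, six components consist of tensors of slice rank at most 2. The seventh comes from the skew-symmetric $3\times3\times3$ tensor, in agreement with \cite{GL}. For $n=4$, there are 28 components of determinants of size 2, ten of size 3 and one of size 4.
\end{ex}

\section{Geometric Rank 4}\label{sec:gr4}
Let $T\in A\ot B\ot C$, and write $U:=A^*$, $V:=B^*$ and $W:=C^*$. For $x\in U$, let $V_x\subset V$ and $W_x\subset W$ be the two kernels of the bilinear form $T(x,\cdot,\cdot)$. Define $U_y,W_y$ for $y\in V$ and $U_z,V_z$ for $z\in W$ in the same way.

An \textbf{optimal locus} is an irreducible closed subset of $U$, $V$ or $W$ that attains the minimum in (\ref{alt}). It is a component of a rank locus, and hence a cone.

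\begin{lem}\label{quadriclem}
Let $T$ be primitive of geometric rank 4, and suppose that $T(A^*)$ does not have bounded rank 4. Then $U$ contains exactly one optimal locus $X$. It is an irreducible quadric $\{f=0\}$ with $\rk(X)=3$. For general $x\in X$, there is a bilinear form $\nu_x$ of rank at least 2 on $V_x\times W_x$ such that
\begin{equation}\label{nu}
T(u,v,w)=df_x(u)\,\nu_x(v,w)\qquad\text{for all }u\in U,\ v\in V_x,\ w\in W_x.
\end{equation}
\end{lem}

\begin{proof}
Let $X\subset U$ be optimal of codimension $a$, so that $\rk(X)=4-a$.

As observed in \cite[Lemma 2]{G}, $X$ lies in no hyperplane $U'$. Otherwise, let $T'$ be the composite of $T$ with a projection $U\to U'$. Then $\GR(T')\leq3$ by (\ref{alt}), and $T-T'$ has slice rank at most 1. This contradicts primitivity.

We now exclude every value of $a$ except 1.
\begin{itemize}
\item If $a=4$, then $X$ lies in the proper linear subspace $\{x\mid T(x)=0\}$.
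\item If $a=3$, the dimensions of $X,\ X+X,\dots$ increase strictly until they reach $\dim U$, because $X$ spans $U$. So a general element of $T(A^*)$ is a sum of four matrices of rank at most 1.
\item If $a=2$, a general $\BP^3\subset\BP U$ meets $\BP X$ in an irreducible nondegenerate curve, whose secant lines fill that $\BP^3$. So a general element of $T(A^*)$ is a sum of two matrices of rank at most 2.
\item If $a=0$, a general element of $T(A^*)$ has rank 4.
\end{itemize}
The first case contradicts the previous paragraph, and the others give bounded rank 4. So $X=\{f=0\}$ with $f$ irreducible of degree at least 2, and $\rk(X)=3$.

Over the local ring of $U$ along $X$, the matrix $T(x)$ has Smith normal form
$$\mathrm{diag}(1,1,1,f^{e_1},f^{e_2},\dots),\qquad1\leq e_1\leq e_2\leq\cdots.$$
At least five diagonal entries are nonzero. Thus $f^{e_1+e_2}$ divides all $5\times5$ minors, and one of these minors is a nonzero polynomial of degree 5. Hence $\deg f=2$ and $e_1=e_2=1$. A second optimal locus $\{g=0\}$ is impossible, since $f^2g^2$ would divide that minor.

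The normal form is valid near a general $x\in X$. Differentiate it in the direction $u$ and restrict to $V_x\times W_x$. The terms containing derivatives of the changes of bases vanish there. What remains is (\ref{nu}), where the rank of $\nu_x$ is the number of indices $j$ with $e_j=1$.
\end{proof}

\begin{thm}\label{gr4thm}
If $T\in A\ot B\ot C$ is primitive of geometric rank 4, then $T(A^*)$, $T(B^*)$ or $T(C^*)$ has bounded rank 4.
\end{thm}

\begin{proof}
Suppose not. Lemma \ref{quadriclem} then applies to all three factors, and gives quadrics $X\subset U$, $Y\subset V$ and $Z\subset W$.

\emph{Step 1: a triple that is general in each pair.} Let $\Gamma$ be a component of codimension 4 of $\{(x,y)\mid T(x,y,\cdot)=0\}$, and let $X'$ be the closure of its image in $U$. The fibers of $\Gamma$ lie in the kernels $V_x$, so $\codim X'+\rk(X')\leq4$. Hence $X'=X$, and $\Gamma$ is the closure of the bundle with fiber $V_x$ over general $x\in X$.

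So there is exactly one such component $\Gamma_{UV}$. By symmetry it is also the closure of the bundle with fiber $U_y$ over general $y\in Y$. Define $\Gamma_{UW}$ and $\Gamma_{VW}$ likewise.

Let $\Theta$ be the closure of
$$\{(x,y,z)\mid x\in X\text{ general},\ y\in V_x,\ z\in W_x,\ \nu_x(y,z)=0\}.$$
It is irreducible because $\nu_x$ has rank at least 2, and it dominates $\Gamma_{UV}$ and $\Gamma_{UW}$. By (\ref{nu}), its fiber over a general $(x,y)\in\Gamma_{UV}$ is $W_x\cap W_y$. This description is symmetric in $U$ and $V$. So the same construction starting from $Y$ gives the same $\Theta$, and $\Theta$ dominates $\Gamma_{VW}$ as well.

Fix a general $(x,y,z)\in\Theta$. Each of its three pairs is general in the corresponding $\Gamma$. In particular,
\begin{equation}\label{yz}
T(\cdot,y,z)=0.
\end{equation}

\emph{Step 2: two subspaces of the tangent space.} Let $H:=\ker df_x$ be the tangent hyperplane to $X$ at $x$. Since $y$ is general in $V_x$, the linear form $\nu_x(y,\cdot)$ is nonzero. So (\ref{nu}) gives $U_y\subset H$. In the same way $U_z\subset H$. Both subspaces have codimension 3 in $U$, and so codimension 2 in $H$.

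Since $z$ is general in $W_y$, the linear form $\nu_y(\cdot,z)$ on $U_y$ is nonzero. By (\ref{nu}) for the factor $V$, some $u\in U_y$ has $T(u,\cdot,z)\neq0$. So $U_y\neq U_z$, and
\begin{equation}\label{codimone}
\codim_H(U_y+U_z)\leq1.
\end{equation}

\emph{Step 3: a nonzero bilinear form.} For $u\in H$, equation (\ref{nu}) shows that $T(u,y,\cdot)$ vanishes on $W_x$ and that $T(u,\cdot,z)$ vanishes on $V_x$. So there are linear maps $P:H\to V/V_x$ and $Q:H\to W/W_x$ with
$$T(u,y,\cdot)=T(x,Pu,\cdot),\qquad T(u,\cdot,z)=T(x,\cdot,Qu).$$
Their kernels are $U_y$ and $U_z$, so both maps have rank 2.

The form $T(x,\cdot,\cdot)$ is a perfect pairing between the 3-dimensional spaces $V/V_x$ and $W/W_x$. Two 2-dimensional subspaces cannot be orthogonal under it. Hence the bilinear form
$$\omega(u,u'):=T(x,Pu,Qu')$$
on $H$ is nonzero.

\emph{Step 4: the form is alternating.} Given $u\in H$, choose an analytic curve $x(t)$ in $X$ with $x(0)=x$ and $x'(0)=u$. Choose $y(t)\in V_{x(t)}$ and $z(t)\in W_{x(t)}$ with $y(0)=y$ and $z(0)=z$. Differentiating these two conditions gives
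$$y'(0)\equiv-Pu\pmod{V_x},\qquad z'(0)\equiv-Qu\pmod{W_x}.$$

By (\ref{nu}) we have $T(x'(t),y(t),z(t))=0$ for all small $t$. Differentiating at $t=0$ and using (\ref{yz}), we get
$$0=T(u,y'(0),z)+T(u,y,z'(0))=-2\,\omega(u,u).$$

So $\omega$ is alternating, and its left and right kernels coincide. This common kernel contains both $U_y$ and $U_z$. By (\ref{codimone}), $\omega$ has rank at most 1. An alternating form has even rank, so $\omega=0$. This contradicts Step 3.
\end{proof}

\begin{cor}\label{gr4cor}
A tensor $T\in A\ot B\ot C$ has geometric rank at most 4 if and only if one of the following holds:
\begin{enumerate}
\item for some $0\leq j\leq4$, $T=T_0+T_1$, where $\SR(T_1)\leq j$ and one of $T_0(A^*)$, $T_0(B^*)$, $T_0(C^*)$ has bounded rank $4-j$;
\item $T=T_0+T_1$, where $\SR(T_1)\leq1$ and $T_0=M_{\langle2\rangle}$ up to changes of bases.
\end{enumerate}
\end{cor}

\begin{proof}
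Both conditions are sufficient by subadditivity.

Conversely, a primitive tensor of geometric rank 4 satisfies the first condition with $j=0$, by Theorem \ref{gr4thm}. Any other tensor in $\mathcal{GR}_4$ is the sum of a tensor of slice rank at most 1 and a tensor $T'\in\mathcal{GR}_3$. By the classification in \cite{G}, either $T'$ gives a space of bounded rank 3, or $\SR(T')\leq3$, or $T'=M_{\langle2\rangle}$ up to changes of bases.
\end{proof}

The spaces of bounded rank at most 4 in the first condition are classified in \cite{At,HL}, so this completes the description of $\mathcal{GR}_4$ for tripartite tensors.

\begin{thebibliography}{99}
\bibitem{AV} A.~Al Ahmadieh and C.~Vinzant, \emph{Determinantal representations and the image of the principal minor map}, Int. Math. Res. Not. (2024).
\bibitem{At} M.~D.~Atkinson, \emph{Primitive spaces of matrices of bounded rank. II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983).
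\bibitem{BD} B.~Baily and A.~Danelon, \emph{Closedness of bounded strength and partition rank loci}, arXiv:2610.28792.
\bibitem{Br} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003).
\bibitem{CCC} A.~Caminata, Y.~Cid-Ruiz and A.~Conca, \emph{Multidegrees, prime ideals, and non-standard gradings}, Adv. Math. \textbf{435} (2023).
\bibitem{CY} Q.~Chen and K.~Ye, \emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.
\bibitem{CZ} Q.~Chen and Y.~Zhao, \emph{Lower bounds on the strength of the determinant}, arXiv:2607.21015.
\bibitem{CM} A.~Cohen and G.~Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, Duke Math. J. \textbf{172} (2023).
\bibitem{CM2} A.~Cohen and G.~Moshkovitz, \emph{Structure vs. randomness for bilinear maps}, arXiv:2102.04657.
\bibitem{CDG} A.~Conca, E.~De Negri and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra \textbf{2} (2018).
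\bibitem{DPW} M.~Dole\v z\'alek, P.~Pielasa and D.~Wu, \emph{On degenerate geometric rank}, arXiv:2607.18898.
\bibitem{E} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{F} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.
\bibitem{G} R.~Geng, \emph{Geometric rank and linear determinantal varieties}, Eur. J. Math. \textbf{9} (2023), arXiv:2201.03615.
\bibitem{GL} R.~Geng and J.~M.~Landsberg, \emph{On the geometry of geometric rank}, Algebra Number Theory \textbf{16} (2022).
\bibitem{HL} H.~Huang and J.~M.~Landsberg, \emph{On linear spaces of matrices of bounded rank}, Selecta Math.
\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Anal. (2023).
\bibitem{LM} A.~Lampert and G.~Moshkovitz, \emph{Slice rank and partition rank of the determinant}, preprint, 2025.
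\end{thebibliography}

\end{document}
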